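\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\title{The second moment of the Epstein zeta function\\ of an irrational quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean square of an Epstein zeta function on its critical line can be studied with modular forms when the quadratic form is rational. For irrational forms in three or more variables, only upper bounds appear to have been known. We prove an asymptotic formula, with both main terms and error term $O(T^{1/2+\e})$, for almost every positive definite form in each dimension $n\ge3$. We also obtain the leading term for explicit ternary forms, such as $x^2+\sqrt2y^2+\sqrt3z^2$, and the Lindel\"of bound in mean square for explicit quaternary forms. For these explicit forms, the exponents $3/2$ and $2$ in the general bounds of Kelmer, Kontorovich and Lutsko and of Blomer are reduced to $1$.
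\end{abstract}

\section{Introduction}

Let $\cP_n$ be the cone of positive definite real symmetric $n\times n$ matrices. For $Q\in\cP_n$ write $Q(v)=v^{\top}Qv$ and $D=\det Q$. The Epstein zeta function of $Q$ is
\[
Z(s,Q)=\sum_{v\in\Z^n\setminus\{0\}}Q(v)^{-s}\qquad(\Re s>n/2).
\]
Epstein \cite{Ep} proved that $\Lambda(s,Q)=\pi^{-s}\Gamma(s)Z(s,Q)$ is holomorphic apart from simple poles at $0$ and $n/2$, and that
\begin{equation}\label{fe}
\Lambda(s,Q)=D^{-1/2}\Lambda(\tfrac n2-s,Q^{-1}).
\end{equation}
The critical line is therefore $\Re s=n/4$. Our subject is the size of
\[
I(T,Q)=\int_0^T|Z(\tfrac n4+it,Q)|^2\,dt .
\]

When $n=1$ this is, up to scaling, the second moment of the Riemann zeta function. Its leading term was found by Hardy and Littlewood \cite{HL}, and Ingham \cite{In} obtained a formula with error $O(T^{1/2+\e})$. Mean values for binary forms go back to Kober \cite{Ko}. For rational $Q$ the theta series is a modular form, and the problem belongs to the theory developed by M\"uller \cite{Mu}.

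Much less is known for a real form in $n\ge3$ variables. Kelmer, Kontorovich and Lutsko \cite[Theorem 3]{KKL} showed that every such form satisfies
\begin{equation}\label{kkl}
I(T,Q)\ll T^{n/2+\e}.
\end{equation}
For $n\ge4$ this also follows from the pointwise bound of Blomer \cite{Bl}. The exponent cannot be lowered for all $Q$. For example, the sum of four squares has $Z(s,Q)=8(1-4^{1-s})\zeta(s)\zeta(s-1)$ and $I(T,Q)\asymp T^2$. Blomer also gave a mean square estimate for almost all forms, and Andersson and S\"odergren \cite{AS} proved estimates for almost all forms to the right of the critical line. To our knowledge, no asymptotic formula for $I(T,Q)$ has been established for irrational forms with $n\ge3$, either generically or in a single example.

We obtain formulae of both kinds. Two definitions are needed to state the first.

\begin{defn}
Define $\gamma(Q)$ by the Laurent expansion
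\[
Z(\tfrac n2+u,Q)=\frac{\rho(Q)}{u}+\gamma(Q)+O(|u|),\qquad \rho(Q)=\frac{\pi^{n/2}}{\Gamma(n/2)\sqrt D}.
\]
For $t\ge1$ put
\[
m_\sigma(t,Q)=\begin{cases}
4\rho(Q)\log(t/\pi)+2\gamma(Q)+2D^{-1}\gamma(Q^{-1})&\text{if }\sigma=\frac n4,\\[2pt]
2Z(2\sigma,Q)+2D^{-1}Z(n-2\sigma,Q^{-1})(t/\pi)^{n-4\sigma}&\text{if }\frac n4<\sigma<\frac n2.
\end{cases}
\]
\end{defn}

\begin{defn}
A weight of type $(T,H)$ is a smooth function $\omega$, supported in a subinterval of $[T,4T]$ of length at most $4H$, such that $\omega^{(j)}\ll_jH^{-j}$ for all $j\ge0$. We write
\[
E_\sigma(Q;\omega)=\int\omega(t)\big(|Z(\sigma+it,Q)|^2-m_\sigma(t,Q)\big)\,dt .
\]
\end{defn}

Throughout, $dQ$ and the words ``almost every'' refer to Lebesgue measure on $\cP_n$.

\begin{thm}\label{mainthm}
Fix $n\ge3$, $\sigma\in[\frac n4,\frac n2)$, $\e_0>0$, $\e>0$ and a compact set $\cK\subset\cP_n$. If $\omega$ has type $(T,H)$, where $T\ge1$ and $T^{1/2+\e_0}\le H\le T$, then
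\[
\int_{\cK}|E_\sigma(Q;\omega)|^2\,dQ\ll HT^{\e}.
\]
\end{thm}

This leads to an analogue of Ingham's formula, with the same exponent in the error term.

\begin{cor}\label{maincor}
Fix $n\ge3$ and $\sigma\in[\frac n4,\frac n2)$. For almost every $Q\in\cP_n$ and every $\e>0$,
\[
\int_0^T|Z(\sigma+it,Q)|^2\,dt=\int_1^Tm_\sigma(t,Q)\,dt+O_{Q,\e}(T^{1/2+\e}).
\]
In particular, for almost every $Q$,
\[
I(T,Q)=\frac{4\pi^{n/2}}{\Gamma(n/2)\sqrt D}\,T\log\frac{T}{\pi e}+2\Big(\gamma(Q)+\frac{\gamma(Q^{-1})}{D}\Big)T+O_{Q,\e}(T^{1/2+\e}).
\]
\end{cor}

Our second theorem concerns individual forms. The irrationality exponent of an irrational number $\alpha$ is the infimum of those $\mu$ for which $|\alpha-a/q|\gg q^{-\mu}$ for all fractions $a/q$.

\begin{thm}\label{explicit}
Let $Q=\alpha_1x_1^2+\dots+\alpha_nx_n^2$, with all $\alpha_j>0$.
\begin{itemize}
\item[(i)] If $n=3$ and each ratio $\alpha_i/\alpha_j$, $i\ne j$, is irrational with irrationality exponent less than $3$, then
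\[
I(T,Q)\sim\frac{32\pi}{\sqrt{\alpha_1\alpha_2\alpha_3}}\,T\log T .
\]
\item[(ii)] If $n=4$ and $\alpha_1/\alpha_2$, $\alpha_3/\alpha_4$ are irrational with irrationality exponent $2$, then $I(T,Q)\ll_{Q,\e}T^{1+\e}$.
\end{itemize}
\end{thm}

\noindent{\bf Remarks.}
\begin{enumerate}
\item By Roth's theorem, Theorem \ref{explicit} applies whenever the relevant ratios are algebraic irrationals. Thus $I(T,Q)\sim32\pi\,6^{-1/4}T\log T$ for $Q=x^2+\sqrt2y^2+\sqrt3z^2$, whereas \eqref{kkl} gives $T^{3/2+\e}$.
\item The constant in (i) is four times the generic constant. A generic form takes each nonzero value twice, while these ternary forms take a typical value eight times.
\item The problem is related to the pair correlation of the values $Q(v)\asymp N$. This was studied for almost all forms by Sarnak \cite{Sa2} and VanderKam \cite{Va}, whose idea of computing a variance over the coefficients we follow. Individual binary and ternary forms are treated in \cite{EMM} and \cite{KMW}. The scale of the mean spacing corresponds here to $N\asymp T^{2/n}$. We need all $N$ up to $T$, where the off-diagonal terms outnumber the diagonal ones by a factor of about $T^{n/2-1}$.
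\item The proof of Theorem \ref{explicit} begins with the classical Laplace transform method; see \cite[Chapter VII]{Ti}. The combination of theta series with Ratner's theorem and estimates in the cusp follows Marklof \cite{Ma}. The counting of simultaneous rational approximations for diagonal forms goes back to Jarn\'{\i}k \cite{Ja}. Products lying in Bohr sets, and the threshold $3$ for the irrationality exponent, also occur in the work of Heap and Sahay \cite{HS} on the Hurwitz zeta function.
\item We do not prove a matching lower bound for the error in Corollary \ref{maincor}, nor an asymptotic formula for any explicit form with $n\ge4$.
\end{enumerate}

\begin{proof}[Proof of Corollary \ref{maincor}]
We use a smooth version of the dyadic argument of G\'al and Koksma \cite{GK}. Fix $0<\e<\frac12$ and a smooth nondecreasing function $\psi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $T$ run through the powers of $2$. Let $H_0$ be the least power of $2$ with $H_0\ge T^{1/2+\e}$, and put $H_j=2^jH_0$ for $0\le j\le J$, where $H_J=T$. For $u\in[T,2T)$ set
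\[
u_j=H_j\lfloor u/H_j\rfloor,\qquad \psi_{u,j}(t)=\psi\big((t-u_j)/H_j\big).
\]
For $j<J$ the function $\psi_{u,j}-\psi_{u,j+1}$ has type $(T,H_j)$, and as $u$ varies there are at most $T/H_j$ such functions. Let $\mathcal W_T$ consist of all these functions, together with $\psi(t/T-1)-\psi(t/(2T)-1)$, which has type $(T,T)$. By Theorem \ref{mainthm},
\[
\sum_TT^{-1-2\e}\sum_{\omega\in\mathcal W_T}\int_\cK|E_\sigma(Q;\omega)|^2\,dQ<\infty .
\]
Exhausting $\cP_n$ by compact sets, we find that almost every $Q$ satisfies $E_\sigma(Q;\omega)\ll_QT^{1/2+\e}$ for all $T$ and all $\omega\in\mathcal W_T$.

Now $\psi_{u,J}(t)=\psi(t/T-1)$. By telescoping, $1-\psi_{u,0}$ differs from $1-\psi(t-1)$ by a signed sum of $O(\log2T)$ weights from the families $\mathcal W_{T'}$ with $T'\le T$. Since $m_\sigma(t,Q)\ll\log2t$, it follows that
\[
\int_0^\infty(1-\psi_{u,0}(t))|Z(\sigma+it,Q)|^2\,dt=\int_1^um_\sigma(t,Q)\,dt+O_Q(T^{1/2+2\e}).
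\]
The left side lies between the unweighted integrals over $[0,u_0]$ and $[0,u_0+H_0]$. The result follows by monotonicity, on letting $\e$ run through a sequence tending to zero.
\end{proof}

\subsection{Notation and conventions}
The letter $B$ stands for a constant that may be taken as large as we please, and a quantity is \emph{negligible} if it is $O(T^{-B})$ for every $B$. Implied constants may depend on all the fixed data in the statement being proved. We write $|\cdot|$ for the Euclidean norm of a vector or the operator norm of a matrix, $\|x\|$ for the distance from $x$ to $\Z$, and $e(x)=e^{2\pi ix}$. The symbol $\int_{(c)}$ denotes integration upwards along $\Re s=c$. Sums over $v$ and $w$ are over nonzero integer vectors. In Sections 2--5 we may assume that $T$ is large, and all estimates are uniform for $Q\in\cK$.

\section{An approximate functional equation for $|Z(\sigma+it,Q)|^2$}

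We expand the squared modulus directly, which avoids cross terms between $Q$ and $Q^{-1}$. This device is due to Heath-Brown \cite{HB}. We use it in the smooth form of Hughes and Young \cite[Proposition 2.1]{HY} and Ng \cite[Proposition 2.1]{Ng}.

Put $\sigma^*=\frac n2-\sigma$. Let $G(s)=e^{s^2}$ if $\sigma=\frac n4$, and let $G(s)=e^{s^2}\big(1-s^2/(\sigma-\frac n4)^2\big)$ otherwise. For $\beta\in\{\sigma,\sigma^*\}$ define
\[
g_\beta(s,t)=\frac{\Gamma(\beta+s+it)\Gamma(\beta+s-it)}{\Gamma(\beta+it)\Gamma(\beta-it)},\qquad
V_{\beta,t}(x)=\frac1{2\pi i}\int_{(n)}g_\beta(s,t)x^{-s}G(s)\frac{ds}{s},
\]
\[
S_\beta(t,Q)=\sum_{v,w}\frac{V_{\beta,t}(\pi^2Q(v)Q(w))}{(Q(v)Q(w))^{\beta}}\Big(\frac{Q(v)}{Q(w)}\Big)^{-it},\qquad
\mathcal X(t)=\pi^{4\sigma-n}\Big|\frac{\Gamma(\sigma^*+it)}{\Gamma(\sigma+it)}\Big|^2 .
\]

\begin{prop}\label{afe}
For $t\ge1$,
\[
|Z(\sigma+it,Q)|^2=S_\sigma(t,Q)+D^{-1}\mathcal X(t)S_{\sigma^*}(t,Q^{-1})+O(t^{-B}).
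\]
\end{prop}

\begin{proof}
Let $F(s)=\Lambda(\sigma+s+it,Q)\Lambda(\sigma+s-it,Q)$, and move the integral of $F(s)G(s)/s$ from $\Re s=n$ to $\Re s=-n$. The residue at $0$ is $F(0)$. The other four poles have $\Im s=\pm t$, and their residues are $O(e^{-t^2/2})$. Since $G$ is even,
\[
F(0)=\frac1{2\pi i}\int_{(n)}\big(F(s)+F(-s)\big)G(s)\frac{ds}s+O(e^{-t^2/2}).
\]
By \eqref{fe}, $F(-s)=D^{-1}\Lambda(\sigma^*+s+it,Q^{-1})\Lambda(\sigma^*+s-it,Q^{-1})$. Divide by $\pi^{-2\sigma}|\Gamma(\sigma+it)|^2$ and insert the absolutely convergent Dirichlet series.
\end{proof}

\begin{lem}\label{stirling}
Let $t\ge1$ and $j,k\ge0$.
\begin{itemize}
\item[(i)] $\mathcal X(t)=(t/\pi)^{n-4\sigma}(1+O(1/t))$, and $t^j\mathcal X^{(j)}(t)\ll t^{n-4\sigma}$.
\item[(ii)] $\partial_sg_\beta(0,t)=2\log t+O(1/t)$. On any fixed line $\Re s=c$ containing no pole of $g_\beta$, we have $t^j\partial_t^jg_\beta(s,t)\ll t^{2c}e^{O(|s|)}$.
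\item[(iii)] For every fixed $c>0$, $t^jx^k\partial_t^j\partial_x^kV_{\beta,t}(x)\ll(t^2/x)^c$.
\end{itemize}
\end{lem}

\begin{proof}
The two asymptotic formulae follow from Stirling's formula. Regard $\mathcal X$ and $g_\beta$ as quotients of products of gamma functions. Stirling's formula bounds them throughout the complex disc $|t'-t|\le t/10$, provided that $|s|\le t/10$, and Cauchy's estimate then bounds the derivatives. When $|s|>t/10$, all the factors in (ii), and all powers of $t$, are $\ll e^{O(|s|)}$. For (iii), move the contour to $\Re s=c$ and apply (ii).
\end{proof}

\section{A decomposition of the second moment}

Let $\mathcal D_\beta(t,Q)$ be the part of $S_\beta(t,Q)$ with $w=\pm v$. Given a function $\cA(t,a,b)$, put
\begin{equation}\label{Odef}
K(a,b)=\int\omega(t)\cA(t,a,b)(a/b)^{-it}\,dt,\qquad \cO_\cA(Q)=\sum_{w\ne\pm v}K(Q(v),Q(w)).
\end{equation}
Proposition \ref{afe} gives
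\begin{equation}\label{decomp}
\begin{split}
\int\omega(t)|Z(\sigma+it,Q)|^2dt={}&\int\omega(t)\big(\mathcal D_\sigma(t,Q)+D^{-1}\mathcal X(t)\mathcal D_{\sigma^*}(t,Q^{-1})\big)dt\\
&+\cO_{\cA_1}(Q)+D^{-1}\cO_{\cA_2}(Q^{-1})+O(1),
\end{split}
\end{equation}
where $\cA_1=(ab)^{-\sigma}V_{\sigma,t}(\pi^2ab)$ and $\cA_2=\mathcal X(t)(ab)^{-\sigma^*}V_{\sigma^*,t}(\pi^2ab)$. By Lemma \ref{stirling}, both amplitudes satisfy
\begin{equation}\label{amp}
t^ja^kb^l\,\partial_t^j\partial_a^k\partial_b^l\cA(t,a,b)\ll T^\e(ab)^{-n/4}\Big(1+\frac{ab}{T^2}\Big)^{-B}
\qquad(t\asymp T,\ a,b\gg1)
\end{equation}
for all $j,k,l\ge0$ and $\e>0$. For $\cA_2$ we have used $T^{n-4\sigma}(ab)^{\sigma-n/4}\le(ab/T^2)^{\sigma-n/4}$.

\section{The terms with $w=\pm v$}

\begin{prop}\label{diagonal}
For $t\ge1$,
\[
\mathcal D_\sigma(t,Q)+D^{-1}\mathcal X(t)\mathcal D_{\sigma^*}(t,Q^{-1})=m_\sigma(t,Q)+O(1/t).
\]
\end{prop}

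\begin{proof}
Summing under the integral sign,
\[
\mathcal D_\beta(t,Q)=\frac2{2\pi i}\int_{(n)}Z(2\beta+2s,Q)\pi^{-2s}g_\beta(s,t)G(s)\frac{ds}s .
\]
Move the contour to a line $\Re s=-c$, with $1\le c\le2$, that avoids the poles of $g_\beta$. The new integral is $O(t^{-2})$ by Lemma \ref{stirling}. The poles of $g_\beta$ have $\Im s=\pm t$, so their residues are $O(t^{-B})$.

If $\sigma>\frac n4$, the pole at $s=\frac n4-\beta$ is removed by a zero of $G$, and $s=0$ contributes $2Z(2\beta,Q)$. If $\sigma=\frac n4$, there is a double pole at $s=0$. As $G'(0)=0$, it contributes
\[
2\rho(Q)\log(t/\pi)+2\gamma(Q)+O(1/t).
\]
Apply this to $(\sigma,Q)$ and $(\sigma^*,Q^{-1})$, and use Lemma \ref{stirling} (i). In the case $\sigma=\frac n4$, note that $\mathcal X=1$ and $\rho(Q^{-1})=D\rho(Q)$.
\end{proof}

\section{Proof of Theorem \ref{mainthm} and the variance of the off-diagonal terms}

It remains to establish the following estimate.

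\begin{prop}\label{offdiagonal}
Assume the hypotheses of Theorem \ref{mainthm}, and let $\cA$ satisfy \eqref{amp}. Then
\[
\int_\cK|\cO_\cA(Q)|^2\,dQ\ll HT^\e .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \eqref{decomp} and Proposition \ref{diagonal},
\[
E_\sigma(Q;\omega)=\cO_{\cA_1}(Q)+D^{-1}\cO_{\cA_2}(Q^{-1})+O(1).
\]
Inversion is a diffeomorphism of $\cP_n$. We may therefore apply Proposition \ref{offdiagonal} to $\cK$ and to its image under inversion.
\end{proof}

The rest of this section proves Proposition \ref{offdiagonal}. We take $\e$ small in terms of $\e_0$ and $n$, and put $L=T^\e$. We write $U\lesssim U'$ for $U\ll L^{C}U'$, where $C$ depends only on $n$. It is enough to bound the integral by $\lesssim H$.

We use three lemmas, which are proved in Appendix \ref{appA}. The first makes the phase linear in $Q$.

\begin{lem}\label{fourier}
Fix $\chi\in C_c^\infty(0,\infty)$ and let $1\le N\ll TL$. Then
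\[
K(a,b)\chi(a/N)\chi(b/N)=\int_\Omega k(\xi)\exp\Big(-\frac{iT}{N}(\xi_1a-\xi_2b)\Big)d\xi+O(T^{-B}),
\]
where $\Omega$ is a region on which $\xi_1,\xi_2$ are positive, $\xi_1\asymp\xi_2\asymp1$ and $\xi_1-\xi_2\ll L/H$, and where $|k(\xi)|\lesssim HTN^{-n/2}$.
\end{lem}

The second says that a product of two transverse linear forms determines its factors stably.

\begin{lem}\label{factor}
Let $a,b,a',b'\in\R^n$ have lengths $\asymp1$, with $|a\wedge b|\gg1$ and $|a'\wedge b'|\gg1$. Suppose that
\[
|(a\cdot y)(b\cdot y)-(a'\cdot y)(b'\cdot y)|\le\delta\qquad(|y|=1),
\]
where $\delta$ is sufficiently small. Then, after possibly interchanging $a'$ and $b'$, we have $a'=\lambda a+O(\delta)$ and $b'=\mu b+O(\delta)$ with $|\lambda|\asymp|\mu|\asymp1$.
\end{lem}

The third is the arithmetic input.

\begin{lem}\label{count}
Let $1\le R\le P$ and $\Delta\ge1$. Consider $p,p',r,r'\in\Z^3$ with $|p|\asymp|p'|\asymp P$ and $|r|\asymp|r'|\asymp R$, and put $\nu=p\times p'$ and $\nu'=r\times r'$. The number of such quadruples satisfying
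\begin{equation}\label{conds}
|\nu|,\ |\nu\cdot r|,\ |\nu\times\nu'|\le\Delta P,\qquad |\nu'|,\ |\nu'\cdot p|\le\Delta R
\end{equation}
is $\ll\Delta^{O(1)}P^{4+\e}R^2$.
\end{lem}

\subsection{Restricting the pairs $(v,w)$}
By \eqref{amp}, the terms of \eqref{Odef} with $|v||w|>TL$ are negligible in total. Integration by parts in $t$ shows the same for the terms with $|\log(Q(v)/Q(w))|>L/H$. We retain the pairs with $w\neq\pm v$ and $|v||w|\le TL$ for which
\begin{equation}\label{close}
|\log(Q(v)/Q(w))|\le L/H\quad\text{for at least one }Q\in\cK .
\end{equation}
This set of pairs does not depend on the variable of integration $Q$.

The summand is even in $w$. We may therefore keep just one of $(v,w)$ and $(v,-w)$, chosen so that the nonzero vectors
\[
p=v+w,\qquad r=v-w
\]
satisfy $|r|\le|p|$. Then $|v|\asymp|w|\asymp|p|\ll(TL)^{1/2}$. For a matrix $Q$ as in \eqref{close},
\[
p^{\top}Qr=Q(v)-Q(w)\ll L|p|^2/H=o(|p||r|),
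\]
because $|r|\ge1$ and $H\ge T^{1/2+\e_0}$. Hence $|p\wedge r|\ge c_0|p||r|$ for some $c_0=c_0(\cK)>0$.

Divide the pairs into $O(\log^2T)$ classes, so that in each class:
\begin{itemize}
\item[(a)] $P\le|p|<2P$ and $R\le|r|<2R$, for powers of two $1\le R\le P$;
\item[(b)] the directions $p/|p|$ lie in one spherical cap of radius $c_0/10$;
\item[(c)] $|p_ir_j-p_jr_i|\gg PR$ for one fixed pair of indices, which we may label $(i,j)=(1,2)$.
\end{itemize}
By Minkowski's inequality it suffices to treat the sum $\cO_\cS(Q)$ over one class $\cS$. Put $N=P^2$.

\subsection{Integration over $Q$}
Apply Lemma \ref{fourier}, with $\chi$ equal to $1$ at all the values $Q(v)/N$ and $Q(w)/N$ that occur. Writing $M(\xi;v,w)=\xi_1vv^{\top}-\xi_2ww^{\top}$, we obtain
\[
\cO_\cS(Q)=\int_\Omega k(\xi)\sum_{(v,w)\in\cS}\exp\Big(-\frac{iT}N\operatorname{tr}\big(QM(\xi;v,w)\big)\Big)d\xi+O(T^{-B})\qquad(Q\in\cK).
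\]
Majorize the indicator function of $\cK$ by a nonnegative smooth function of compact support on the space of symmetric matrices, and expand the square of the integral above. The Fourier transform of the majorant decays rapidly, so
\begin{equation}\label{var}
\int_\cK|\cO_\cS(Q)|^2dQ\lesssim H^2T^2P^{-2n}\,\mathcal N+1 .
\end{equation}
Here $\mathcal N$ is the integral over $(\xi,\xi')\in\Omega^2$ of the number of $(v,w),(v',w')\in\cS$ for which
\begin{equation}\label{near}
|M(\xi;v,w)-M(\xi';v',w')|\le\eta,\qquad\eta:=LP^2/T\lesssim1 .
\end{equation}
It remains to prove that
\begin{equation}\label{goal}
\mathcal N\lesssim\frac{P^{2n}}{HT^2}.
\end{equation}

\subsection{The structure of a solution}
Write $\sqrt{\xi_1}=c(1+h)$ and $\sqrt{\xi_2}=c(1-h)$, so that $c\asymp1$ and $|h|\ll L/H=o(1/P)$. With $\tilde p=p+hr$ and $\tilde r=r+hp$, we have
\[
y^{\top}M(\xi;v,w)y=c^2(\tilde p\cdot y)(\tilde r\cdot y).
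\]
We use the same notation, with primes, for the second pair.

Apply Lemma \ref{factor} to $c\tilde p/P$, $c\tilde r/R$ and their primed counterparts, with $\delta=\eta/(PR)=o(1)$. Condition (b) excludes the interchange. Thus \eqref{near} implies
\begin{equation}\label{prop1}
\tilde p'=\lambda\tilde p+O(\eta/R),\qquad\tilde r'=\mu\tilde r+O(\eta/P),\qquad|\lambda|\asymp|\mu|\asymp1 .
\end{equation}
Now $(1-h'^2)p'=\tilde p'-h'\tilde r'$ and $(1-h'^2)r'=\tilde r'-h'\tilde p'$. Hence there are real numbers $\lambda_1,\mu_1$ and $\vartheta_1,\vartheta_2\ll1/P$ such that
\begin{equation}\label{prop2}
p'=\lambda_1p+\vartheta_1r+O(\eta/R),\qquad r'=\mu_1r+\vartheta_2p+O(\eta/P).
\end{equation}

\subsection{Reduction to three coordinates}
By the \emph{projection} of a solution we mean the quadruple in $(\Z^3)^4$ formed by the first three coordinates of $p,r,p',r'$. By (c), the projected vectors still have lengths $\asymp P,R,P,R$, and both projected pairs are still transverse.

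Fix $(\xi,\xi')$ and a projection. The remaining coordinates of $p$ and $r$ can be chosen in $O((PR)^{n-3})$ ways. The first three coordinates of \eqref{prop1} determine $\lambda$ and $\mu$ to within $O(\eta/(PR))$. Hence $p'$ and $r'$ are determined to within $O(\eta)$. Each projection therefore comes from
\begin{equation}\label{lifts}
\lesssim(PR)^{n-3}
\end{equation}
solutions. From now on all vectors are the projected ones. They still satisfy \eqref{near} and \eqref{prop2}.

We next bound the measure of the set of $(\xi,\xi')$ for which a given projection occurs. Fix $\xi$. If two admissible values of $\xi'$ differ by $(d_1,d_2)$, then
\[
\big|(d_1-d_2)(p'p'^{\top}+r'r'^{\top})+(d_1+d_2)(p'r'^{\top}+r'p'^{\top})\big|\le8\eta .
\]
Let $y_1,y_2$ be the basis dual to $p',r'$ in their span, so that $|y_1|\asymp1/P$ and $|y_2|\asymp1/R$. Evaluating the bilinear form at $(y_1,y_1)$ and $(y_1,y_2)$ gives $d_1-d_2\ll\eta/P^2$ and $d_1+d_2\ll\eta/(PR)$. Since $\Omega$ has area $O(L/H)$, the measure in question is
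\begin{equation}\label{measure}
\ll\frac LH\cdot\frac{\eta^2}{P^3R}\lesssim\frac P{RHT^2}.
\end{equation}

Finally we count the projections. By \eqref{prop2},
\[
\nu=\vartheta_1\,p\times r+O(\eta P/R),\qquad\nu'=-\vartheta_2\,p\times r+O(\eta R/P).
\]
The two main terms are parallel, are orthogonal to $p$ and $r$, and have length $O(R)$. Consequently \eqref{conds} holds with some $\Delta\lesssim1$, and Lemma \ref{count} shows that there are $\lesssim P^4R^2$ projections. Together with \eqref{lifts} and \eqref{measure}, this gives
\[
\mathcal N\lesssim(PR)^{n-3}\cdot\frac P{RHT^2}\cdot P^4R^2=\frac{P^{n+2}R^{n-2}}{HT^2}\le\frac{P^{2n}}{HT^2}.
\]
This is \eqref{goal}, and Proposition \ref{offdiagonal} follows from \eqref{var}. \qed

\section{Individual forms. Proof of Theorem \ref{explicit}}

By homogeneity we may assume that $\alpha_1\cdots\alpha_n=1$. The hypotheses are unchanged when $Q$ is replaced by $Q^{-1}$. For $z=x+iy$ in the upper half-plane put
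\[
\theta(z)=\sum_{m\in\Z}e^{\pi im^2z},\qquad\Phi(z)=y^{1/2}|\theta(z)|^2,\qquad Y(z)=\max_{(q,a)\in\Z^2\setminus\{0\}}\frac y{|qz-a|^2}.
\]
The function $\Phi$ is invariant under the theta group $\Gamma_\theta$, which is generated by $z\mapsto z+2$ and $z\mapsto-1/z$ and has index three in $\SL_2(\Z)$. The expansions at the two cusps give
\begin{equation}\label{thetabd}
\Phi(z)\ll Y(z)^{1/2}.
\end{equation}
For small $\delta>0$ we integrate along the ray $\arg z=\delta$, and define
\[
J(\delta,Q)=\int_1^{1/\sin\delta}\prod_{j=1}^n\Phi(\alpha_jre^{i\delta})\,\frac{dr}r .
\]

\begin{prop}\label{ray}
As $\delta\to0$, we have $J(\delta,Q)\sim2^{3/2}\log(1/\delta)$ in case (i) of Theorem \ref{explicit}, and $J(\delta,Q)\ll\delta^{-\e}$ in case (ii).
\end{prop}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $F_Q(z)=\prod_j\theta(\alpha_jz)-1-(z/i)^{-n/2}$. For $0<\Re s<\frac n2$, the classical Mellin representation, rotated to our ray, is
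\[
\int_0^\infty F_Q(re^{i\delta})r^{s-1}dr=e^{i(\pi/2-\delta)s}\Lambda(s,Q).
\]
Define a nondecreasing function $U$ on $[0,\infty)$ by $U(0)=0$ and
\[
U'(t)=\frac{e^{\pi t}}{2\pi}|\Gamma(\tfrac n4+it)Z(\tfrac n4+it,Q)|^2=(1+o(1))\,t^{n/2-1}|Z(\tfrac n4+it,Q)|^2\quad(t\to\infty).
\]
Since $|\Lambda(\frac n4+it,Q)|$ is even in $t$, Plancherel's theorem gives
\[
\int_0^\infty|F_Q(re^{i\delta})|^2r^{n/2}\frac{dr}r=\pi^{-n/2}\int_0^\infty e^{-2\delta t}\,dU(t)+O(1).
\]
The theta transformation formula shows that $|F_Q(r^{-1}e^{i\delta})|=r^{n/2}|F_{Q^{-1}}(re^{i\delta})|$. The part of the left side with $r<1$ is therefore the corresponding integral for $Q^{-1}$ over $r>1$.

Put $y=r\sin\delta$. The integral of $y^{n/2}|F_Q|^2\,dr/r$ over $y\ge1$ is $O(1)$. For $r\ge1$ and $y\le1$ we have $F_Q=\prod_j\theta(\alpha_jz)+O(1)$. Minkowski's inequality now gives
\[
\Big(\int_1^\infty y^{n/2}|F_Q(re^{i\delta})|^2\frac{dr}r\Big)^{1/2}=J(\delta,Q)^{1/2}+O(1).
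\]
In case (i), Proposition \ref{ray} for $Q$ and $Q^{-1}$ yields
\[
\int_0^\infty e^{-\lambda t}\,dU(t)\sim16\pi^{3/2}\lambda^{-3/2}\log(1/\lambda)\qquad(\lambda\to0).
\]
Karamata's Tauberian theorem \cite[\S XIII.5]{Fe} then gives
\[
U(T)\sim\frac{16\pi^{3/2}}{\Gamma(5/2)}T^{3/2}\log T=\frac{64\pi}3T^{3/2}\log T,
\]
and integration by parts shows that $I(T,Q)\sim32\pi T\log T$. In case (ii), the choice $\delta=1/T$ gives $U(2T)\ll T^{2+\e}$. The result follows on summing over dyadic intervals.
\end{proof}

\subsection{Simultaneous excursions into the cusp}
The Diophantine hypothesis is used through the following lemma, which is proved in Appendix \ref{appB}. It is important that only one logarithm is lost.

\begin{lem}\label{products}
Let $\kappa>1$, and let $\alpha>0$ be irrational with irrationality exponent less than $1+\kappa$. Suppose that $M_1,\dots,M_4\ge1$, that $M_1M_2\le M$ and $M_3M_4\le M$, and that $0<\eta\ll1$. Then
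\[
\#\{1\le m_i\le M_i\ (1\le i\le 4):|\alpha m_1m_2-m_3m_4|\le\eta\}\ll\eta^{1/\kappa}M\log2M .
\]
\end{lem}

\begin{lem}\label{cusp}
Let $\kappa>1$ and $\alpha,\beta>0$, where $\alpha/\beta$ is irrational with irrationality exponent less than $1+\kappa$. Let $X\ge\frac12$, $0<y\le1$ and $A_1,A_2\ge1$. Put $A=(A_1A_2)^{1/2}$ and $\cL=\log(4X/y)$. Then the proportion of $x\in[X,2X]$ for which
\[
Y(\alpha(x+iy))\ge A_1\quad\text{and}\quad Y(\beta(x+iy))\ge A_2
\]
is
\begin{equation}\label{three}
\ll\min\big(A^{-1},\ \cL A^{-1-1/\kappa},\ A^{-2}+\cL X^{-1/\kappa}A^{-1}\big).
\end{equation}
\end{lem}

\begin{proof}
Suppose that $A_1$ exceeds a suitable constant. Then the first condition provides positive integers $q_1$ and $a_1\asymp q_1X$ with
\[
q_1\le U_1:=(\alpha yA_1)^{-1/2},\qquad|q_1\alpha x-a_1|\le\rho_1:=(\alpha y/A_1)^{1/2}.
\]
The proportion of such $x$ is $O(U_1\rho_1)=O(1/A_1)$, and this bound is trivial for bounded $A_1$. The same holds for the second condition, with parameters $q_2,a_2,U_2,\rho_2$. This proves the first bound in \eqref{three}. It also proves all three bounds if $A_1$ or $A_2$ is bounded, since the proportion is then $O(A^{-2})$. We may therefore assume that both are large and that $U_1,U_2\ge1$.

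For the second bound, suppose that $q_i\asymp U_i/u_i$, where $u_1,u_2\ge1$ are powers of $2$, and put $u=\min(u_1,u_2)$. Each quadruple $(q_1,a_1,q_2,a_2)$ confines $x$ to an interval of length $O(uy)$. Eliminating $x$, we find
\[
\alpha q_1a_2-\beta q_2a_1\ll\frac1{uA},\qquad q_1a_2,\ q_2a_1\ll\frac X{yAu_1u_2}.
\]
By Lemma \ref{products} the proportion is
\[
\ll\cL A^{-1-1/\kappa}\sum_{u_1,u_2}\frac{u^{1-1/\kappa}}{u_1u_2}\ll\cL A^{-1-1/\kappa}.
\]

The third bound follows from the first when $X$ is bounded, so let $X$ be large. Majorize the condition $\|q_1\alpha x\|\le\rho_1$ by a multiple of a Fej\'er kernel, of degree at most $1/\rho_1$ and with coefficients $O(\rho_1)$. Do the same for $q_2\beta x$. Majorize the indicator function of $[X,2X]$ by $W(x/X)$, where $W\ge0$ is a fixed Schwartz function whose Fourier transform is supported in $[-1,1]$. The proportion is then
\[
\ll\rho_1\rho_2\,\#\{1\le q_i\le U_i,\ |h_i|\le1/\rho_i:\ |\alpha q_1h_1-\beta q_2h_2|\le1/X\}.
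\]
The terms with $h_1=h_2=0$ contribute $O(A^{-2})$. In all the other terms, $h_1$ and $h_2$ are nonzero and have the same sign. Since $U_i/\rho_i\asymp1/y$ and $\rho_1\rho_2\asymp y/A$, Lemma \ref{products} bounds their contribution by $O(\cL X^{-1/\kappa}A^{-1})$.
\end{proof}

Parametrize the ray as $z=x(1+i\tau)$, where $\tau=\tan\delta$. Then $dr/r=dx/x$, and $J(\delta,Q)$ is an integral over $\cos\delta\le x\le1/\tau$. Write $Y_j=Y(\alpha_jz)$. For $X\le x\le2X$, replacing $z$ by $x+iX\tau$ changes $Y_j$ by a factor of at most $2$. Hence \eqref{three} holds on each dyadic part of the ray, with the common value $\cL=\log(4/\tau)$.

In case (i), choose $\kappa\in(1,2)$ that is admissible for all three ratios, and fix $s$ with $\frac32<s<1+\frac1\kappa$. Let $C$ be a large constant and suppose that $X\ge\cL^C$. If $A\le X^{1/\kappa}/\cL$, the third bound in \eqref{three} is $O(A^{-2})$. Otherwise $\cL\le A^{1/(C/\kappa-1)}$, and the second bound is $O(A^{-s})$. Let $\mathbb P_\delta$ be the probability measure proportional to $dx/x$ on $[\cL^C,1/\tau]$. We have shown that, uniformly for small $\delta$,
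\begin{equation}\label{tail}
\mathbb P_\delta(Y_i\ge A_1,\ Y_j\ge A_2)\ll(A_1A_2)^{-s/2}\qquad(i\ne j).
\end{equation}

\subsection{Independence of the three theta functions}
Let $\mathsf G=\SL_2(\R)$ and $\mathsf X=\Gamma_\theta\backslash\mathsf G$, with invariant probability measure $\mathsf m$. Put
\[
\mathsf n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\mathsf a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad\mathsf g(x+iy)=\mathsf n(x)\mathsf a(y).
\]
We regard $\Phi$ and $Y$ as functions on $\mathsf X$. Then $Y(g)^{-1/2}$ is the length of a shortest nonzero vector in $\Z^2g$, and $\mathsf m(Y>A)\asymp1/A$ for $A\ge1$.

We use three known results. First, the horocycle flow, which is right translation by $\mathsf n(u)$, is mixing. In particular it is ergodic for $\mathsf m$ and for $\mathsf m\otimes\mathsf m$. Second, the closed horocycles $\{\Gamma_\theta\mathsf g(x+iy):0\le x\le2\}$ equidistribute in $\mathsf X$ as $y\to0$ \cite{Sa1}. The third is Ratner's theorem \cite{Ra2}: every ergodic invariant probability measure for a unipotent one-parameter subgroup acting on $\mathsf X^k$ is the invariant measure on a closed orbit of a closed connected subgroup $\mathsf L\le\mathsf G^k$ containing that one-parameter subgroup. The resulting description of horocycle joinings goes back to \cite{Ra1}.

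\begin{lem}\label{equi}
In case (i), let $\mu_\delta$ be the image of $\mathbb P_\delta$ under $x\mapsto\big(\Gamma_\theta\mathsf g(\alpha_jx(1+i\tau))\big)_{j=1}^3$. Then $\mu_\delta\to\mathsf m\otimes\mathsf m\otimes\mathsf m$ weakly as $\delta\to0$.
\end{lem}

\begin{proof}
Outside a set of $\mathbb P_\delta$-measure $o(1)$ we have $x\to\infty$ and $x\tau\to0$. On an interval of length $2/\alpha_j$, both $x\tau$ and $1/x$ are constant up to a factor $1+o(1)$. Equidistribution of closed horocycles therefore shows that each marginal of $\mu_\delta$ tends to $\mathsf m$. In particular the family is tight.

Let $\mu$ be a weak limit. For fixed $u$ and $x'=x(1+u\tau)$,
\[
\mathsf g(\alpha_jx(1+i\tau))\,\mathsf n(u)=\mathsf g(\alpha_jx'(1+i\tau))\,\mathsf a\big((1+u\tau)^{-1}\big).
\]
Hence $\mu$ is invariant under the diagonal horocycle flow.

Let $\mu'$ be the marginal of $\mu$ on two of the factors. Almost every ergodic component of $\mu'$ has both marginals equal to $\mathsf m$, so the corresponding group $\mathsf L\le\mathsf G^2$ projects onto both factors. Either $\mathsf L=\mathsf G^2$, or its Lie algebra is the graph of an automorphism of $\mathfrak{sl}_2(\R)$ that fixes the generator of $\mathsf n(u)$. Such an automorphism is conjugation by some $\mathsf n(u_0)$. In the second case the orbit therefore has the form
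\[
\{(\Gamma_\theta g,\ \Gamma_\theta g_0g\,\mathsf n(-u_0)):g\in\mathsf G\}.
\]
It has finite volume, so $g_0$ commensurates $\Gamma_\theta$ and is a real multiple of an integer matrix. It follows that $Y(g_0g\,\mathsf n(-u_0))\asymp Y(g)$, with constants depending on the orbit. Such a component gives mass $\gg1/A$ to the open set $\mathcal E_A$ on which both heights exceed $A$.

If components of the second kind had positive total weight, Fatou's lemma would give
\[
\liminf_{A\to\infty}A\,\mu'(\mathcal E_A)>0 .
\]
But \eqref{tail} gives $\mu'(\mathcal E_A)\ll A^{-s}$ with $s>1$. Hence $\mu'=\mathsf m\otimes\mathsf m$.

Since $\mathsf m\otimes\mathsf m$ is ergodic, almost every ergodic component of $\mu$ has all three pair marginals equal to $\mathsf m\otimes\mathsf m$. The Lie algebra of its group thus projects onto every pair of factors. For any $\xi,\xi'\in\mathfrak{sl}_2(\R)$ it contains elements of the shapes $(\xi,0,*)$ and $(\xi',*,0)$, and hence contains $([\xi,\xi'],0,0)$. These brackets span the first factor, and the other factors are treated in the same way. The group is therefore $\mathsf G^3$, as required.
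\end{proof}

\subsection{Evaluation of $J(\delta,Q)$}

\begin{proof}[Proof of Proposition \ref{ray}]
In case (i), \eqref{thetabd} gives
\[
\prod_{j=1}^3\Phi(\alpha_jz)\ll(Y_1Y_2Y_3)^{1/2}\le\sum_{i<j}(Y_iY_j)^{3/4}.
\]
We split $Y_i$ and $Y_j$ into dyadic ranges. There are $O(\log2A)$ pairs of ranges with $(Y_iY_j)^{1/2}\asymp A$. By the first two bounds in \eqref{three}, each dyadic part of the ray contributes
\[
\ll\sum_{A=2^k\ge1}A^{1/2}\log(2A)\min(1,\cL A^{-1/\kappa})\ll\cL^{\kappa/2}\log\cL .
\]
The range $x\le\cL^C$ therefore contributes $O(\cL^{\kappa/2}\log^2\cL)$, which is $o(\cL)$ because $\kappa<2$.

On the remaining range, \eqref{tail} and $s>\frac32$ show that $\prod_j\Phi(\alpha_jz)$ is bounded in $L^{1+c}(\mathbb P_\delta)$ for some $c>0$. Lemma \ref{equi} and uniform integrability give
\[
J(\delta,Q)=\Big(\int_{\mathsf X}\Phi\,d\mathsf m\Big)^3\log(1/\delta)+o(\log(1/\delta)).
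\]
The function $\Phi$ is also uniformly integrable on long closed horocycles. This follows from \eqref{thetabd} and the bound $O(1/A_1)$ in the proof of Lemma \ref{cusp}. Thus
\[
\int_{\mathsf X}\Phi\,d\mathsf m=\lim_{y\to0}\frac12\int_0^2\Phi(x+iy)\,dx=\lim_{y\to0}y^{1/2}\Big(1+4\sum_{m\ge1}e^{-2\pi m^2y}\Big)=\sqrt2,
\]
which completes case (i).

In case (ii) the integrand is $O(Y_1Y_2+Y_3Y_4)$, and each $Y_j$ is $O(1/\delta)$. The second bound in \eqref{three} holds for both pairs and for every $\kappa>1$. Summing as before, we get $J(\delta,Q)\ll\cL^3\delta^{-(1-1/\kappa)}$. Now take $\kappa$ close to $1$.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{fourier}, \ref{factor} and \ref{count}}\label{appA}

\begin{proof}[Proof of Lemma \ref{fourier}]
By Fourier inversion, the formula holds exactly with $\R^2$ in place of $\Omega$ and with
\[
k(\xi)=\frac{T^2}{4\pi^2}\iiint\omega(t)\cA(t,Nu_1,Nu_2)\chi(u_1)\chi(u_2)\,e^{i(T\xi_1u_1-t\log u_1)-i(T\xi_2u_2-t\log u_2)}\,du_1\,du_2\,dt .
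\]
Suppose that $\xi_j\notin[C^{-1},C]$, where $C$ is a large constant. Then the derivative of the phase in $u_j$ has size $\gg T(1+|\xi_j|)$. Repeated integration by parts in each such variable shows that these $\xi$ are negligible in total.

For the remaining $\xi$, substitute $u_j=ty_j/(T\xi_j)$. With $f(y)=y-\log y$, we obtain
\[
k(\xi)=T^2\int\omega(t)(\xi_1/\xi_2)^{it}\mathcal J(t)\,dt,\qquad\mathcal J(t)=\iint\mathcal B(t,y_1,y_2)e^{it(f(y_1)-f(y_2))}\,dy_1\,dy_2 .
\]
For $t\asymp T$, the function $\mathcal B$ is supported in a fixed compact subset of $(0,\infty)^2$. All its derivatives with respect to $y_1$, $y_2$ and $\log t$ are $O(LN^{-n/2})$. The phase has the single critical point $(1,1)$, which is nondegenerate and has critical value zero. The stationary phase estimate for symbols \cite[Theorem 1.1.4]{So} therefore gives
\[
t^j\mathcal J^{(j)}(t)\ll_jLN^{-n/2}T^{-1}\qquad(j\ge0).
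\]
Integrating by parts in $t$, we find $k(\xi)\ll LHTN^{-n/2}(1+H|\log(\xi_1/\xi_2)|)^{-B}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{factor}]
The supremum on the unit sphere of a product of two linear forms is comparable to the product of their norms. Restricting to $y\perp a$, we deduce that
\[
\operatorname{dist}(a',\R a)\operatorname{dist}(b',\R a)\ll\delta .
\]
One of these distances is $\gg1$, since $|a'\wedge b'|\gg1$. The other is therefore $O(\delta)$. Likewise, one of $a',b'$ lies within $O(\delta)$ of $\R b$. For small $\delta$, a vector of length $\asymp1$ cannot be this close to both lines.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
In this proof $\lesssim$ suppresses a factor $\Delta^{O(1)}P^\e$. All vectors lie in $\Z^3$, and all size parameters are $O(\Delta P)$. We begin with four elementary estimates.

\smallskip
\noindent(1) \emph{There are $\lesssim X^2X'^2$ pairs of nonzero vectors with $|x|\ll X$, $|x'|\ll X'$ and $x\cdot x'=0$.}

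If some $x_ix_i'\ne0$, choose the other four coordinates and use the divisor bound. The pairs with every $x_ix_i'=0$ number $O(X^2X'+XX'^2)$.

\smallskip
\noindent(2) \emph{There are $\lesssim AA'W^2$ pairs with $|a|\asymp A$, $|a'|\asymp A'$ and $0<|a\times a'|\le W$.}

Assume that $A\le A'$, and write $a=ga_0$ with $a_0$ primitive. The nonzero vector $a_0\times a'$ is orthogonal to $a_0$ and has length at most $W/g$. Together with $a_0$ it determines $a'$ modulo $\Z a_0$, which leaves $O(gA'/A)$ choices. By (1), the total is $\lesssim\sum_g(AW/g^2)^2gA'/A\ll AA'W^2$.

\smallskip
\noindent(3) \emph{If $\nu_0$ is primitive, $j\ge1$ and $j|\nu_0|\le\Delta A$, there are $\lesssim A^2/|\nu_0|$ pairs with $|a|\asymp|a'|\asymp A$ and $a\times a'=j\nu_0$.}

Write $a=ga_0$ as before, so that $g\mid j$. The planar lattice $\Z^3\cap\nu_0^\perp$ has covolume $|\nu_0|$. It therefore contains $O(1+A^2/(g^2|\nu_0|))$ primitive vectors of length $O(A/g)$. For each of them there are $O(g)$ choices of $a'$. Now sum over $g\mid j$, using $g\le\Delta A/|\nu_0|$.

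\smallskip
\noindent(4) \emph{For a fixed $b\ne0$, there are $\lesssim A^2(1+W/|b|)$ parallel pairs with $|a|\asymp|a'|\asymp A$ and $|b\cdot a|\le W$.}

Write $a=ga_0$. Choose last the coordinate of $a_0$ in which $b$ is largest in absolute value. The count is then $\ll\sum_{g\ll A}g(A/g)^2(1+W/(g|b|))$.

\smallskip
We now count the quadruples. There are $O(\sum_gg(A/g)^3)=O(A^3)$ parallel pairs of length $\asymp A$. Hence the case $\nu=\nu'=0$ contributes $O(P^3R^3)$.

If $\nu'=0$ and $|\nu|\asymp W$ with $1\le W\le\Delta P$, then (2) and (4) give
\[
\lesssim P^2W^2\cdot R^2(1+P/W)\lesssim P^4R^2
\]
quadruples. The case $\nu=0\ne\nu'$ gives $\lesssim P^2R^4$ in the same way.

Finally, let $\nu=j\nu_0$ and $\nu'=j'\nu_0'$, where $j,j'\ge1$ and $\nu_0,\nu_0'$ are primitive. By (3), each such pair arises from $\lesssim P^2R^2/(|\nu_0||\nu_0'|)$ quadruples. If $\nu_0'=\pm\nu_0$, we sum over $j\le\Delta P/|\nu_0|$ and $j'\le\Delta R/|\nu_0|$ to get
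\[
\lesssim P^3R^3\sum_{\nu_0}|\nu_0|^{-4}\ll P^3R^3 .
\]
Otherwise $0<|\nu_0\times\nu_0'|\le\Delta P/(jj')$. Applying (2) in dyadic ranges of $|\nu_0|$ and $|\nu_0'|$, we get
\[
\lesssim P^2R^2\sum_{j,j'}\Big(\frac P{jj'}\Big)^2\ll P^4R^2 .
\]
Since $R\le P$, every case is acceptable.
\end{proof}

\section{Proof of Lemma \ref{products}}\label{appB}

Let $d(m)$ be the number of representations $m=m_1m_2$ with $m_1\le M_1$ and $m_2\le M_2$. Each value of $m_1m_2$ is compatible with $O(1)$ values of $m_3m_4$, and conversely. Moreover, $\alpha^{-1}$ has the same irrationality exponent as $\alpha$. By the Cauchy--Schwarz inequality it is therefore enough to prove
\begin{equation}\label{bohr}
\sum_{\|\alpha m\|\le\eta}d(m)^2\ll\eta^{1/\kappa}M\log2M\qquad(0<\eta\le\tfrac12).
\end{equation}

Choose $\kappa_0\in(1,\kappa)$ such that $\|\alpha m\|\gg m^{-\kappa_0}$ for $m\ge1$. The integers $m\ge0$ with $\|\alpha m\|\le\vartheta$ include $0$ and are spaced $\gg\vartheta^{-1/\kappa_0}$ apart. Hence
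\begin{equation}\label{spacing}
\#\{1\le m\le X:\|\alpha m\|\le\vartheta\}\ll X\vartheta^{1/\kappa_0}.
\end{equation}
If $\eta\le M^{-1/100}$, then \eqref{bohr} follows from \eqref{spacing} and the divisor bound, because $\kappa_0<\kappa$.

Suppose that $\eta>M^{-1/100}$. Every solution of $m_1m_2=m_1'm_2'$ can be written as
\[
m_1=gu,\qquad m_1'=gu',\qquad m_2=hu',\qquad m_2'=hu .
\]
There are $O(\log2M)$ dyadic ranges $U\le\max(u,u')<2U$. In each of them, $(g,h,u,u')$ lies in a box with sides $M_1/U$, $M_2/U$, $2U$, $2U$, all at least $1$. Enlarge the box so that its volume is $4M$. It suffices to show that it contains $O(\eta^{1/\kappa}M)$ points with $\|\alpha ghuu'\|\le\eta$.

Let $S\ge M^{1/4}$ be the longest side, and let $\ell\le4M/S$ denote the product of the other three variables. Majorize the condition modulo one by a multiple of a Fej\'er kernel. Majorize the range of the long variable by a nonnegative Schwartz function whose Fourier transform is supported in $[-1/S,1/S]$. Poisson summation gives
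\[
\#\{1\le m\le S:\|\alpha\ell m\|\le\eta\}\ll\eta S\,\#\{|k|\le1/\eta:\|\alpha k\ell\|\le1/S\}.
\]
Sum this over the other three variables. The terms with $k=0$ contribute $O(\eta M)$. By the divisor bound and \eqref{spacing}, the remaining terms contribute
\[
\ll\eta S\cdot M^\e\cdot\frac M{\eta S}\,S^{-1/\kappa_0}\le M^{1+\e-1/(4\kappa_0)}.
\]
For small $\e$ both contributions are $O(\eta^{1/\kappa}M)$, since $\eta>M^{-1/100}$. This proves \eqref{bohr}. \qed

\begin{thebibliography}{99}

\bibitem{AS} J. Andersson and A. S\"odergren. On the universality of the Epstein zeta function. Comment. Math. Helv. 95 (2020); arXiv:1508.05836.

\bibitem{Bl} V. Blomer. Epstein zeta-functions, subconvexity, and the purity conjecture. J. Inst. Math. Jussieu 19 (2020); arXiv:1602.02326.

\bibitem{Ep} P. Epstein. Zur Theorie allgemeiner Zetafunctionen. Math. Ann. 56 (1903), 615--644.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes. Quadratic forms of signature $(2,2)$ and eigenvalue spacings on rectangular 2-tori. Ann. of Math. (2) 161 (2005), 679--725.

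\bibitem{Fe} W. Feller. An introduction to probability theory and its applications, Vol. II, second edition. Wiley, 1971.

\bibitem{GK} I. S. G\'al and J. F. Koksma. Sur l'ordre de grandeur des fonctions sommables. Indag. Math. 12 (1950), 192--207.

\bibitem{HL} G. H. Hardy and J. E. Littlewood. Contributions to the theory of the Riemann zeta-function and the theory of the distribution of primes. Acta Math. 41 (1918), 119--196.

\bibitem{HS} W. Heap and A. Sahay. The fourth moment of the Hurwitz zeta function. J. Reine Angew. Math. 818 (2025).

\bibitem{HB} D. R. Heath-Brown. The fourth power moment of the Riemann zeta function. Proc. London Math. Soc. (3) 38 (1979), 385--422.

\bibitem{HY} C. P. Hughes and M. P. Young. The twisted fourth moment of the Riemann zeta function. J. Reine Angew. Math. 641 (2010), 203--236.

\bibitem{In} A. E. Ingham. Mean-value theorems in the theory of the Riemann zeta-function. Proc. London Math. Soc. (2) 27 (1926), 273--300.

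\bibitem{Ja} V. Jarn\'{\i}k. \"Uber Gitterpunkte in mehrdimensionalen Ellipsoiden. Math. Ann. 100 (1928), 699--721.

\bibitem{KKL} D. Kelmer, A. Kontorovich and C. Lutsko. Norm bounds on Eisenstein series. arXiv:2305.15162.

\bibitem{KMW} W. Kim, J. Marklof and M. Welsh. Values of ternary quadratic forms at integers and the Berry--Tabor conjecture for 3-tori. Preprint, 2026.

\bibitem{Ko} H. Kober. Ein Mittelwert Epsteinscher Zetafunktionen. Proc. London Math. Soc. (2) 42 (1937), 128--141.

\bibitem{Ma} J. Marklof. Pair correlation densities of inhomogeneous quadratic forms. Ann. of Math. (2) 158 (2003), 419--471.

\bibitem{Mu} W. M\"uller. The mean square of Dirichlet series associated with automorphic forms. Monatsh. Math. 113 (1992), 121--159.

\bibitem{Ng} N. Ng. The sixth moment of the Riemann zeta function and ternary additive divisor sums. Discrete Analysis 2021:6.

\bibitem{Ra1} M. Ratner. Horocycle flows, joinings and rigidity of products. Ann. of Math. (2) 118 (1983), 277--313.

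\bibitem{Ra2} M. Ratner. On Raghunathan's measure conjecture. Ann. of Math. (2) 134 (1991), 545--607.

\bibitem{Sa1} P. Sarnak. Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series. Comm. Pure Appl. Math. 34 (1981), 719--739.

\bibitem{Sa2} P. Sarnak. Values at integers of binary quadratic forms. In Harmonic analysis and number theory, CMS Conf. Proc. 21, Amer. Math. Soc., 1997, 181--203.

\bibitem{So} C. D. Sogge. Fourier integrals in classical analysis. Cambridge University Press, 1993.

\bibitem{Ti} E. C. Titchmarsh. The theory of the Riemann zeta-function, second edition. Oxford University Press, 1986.

\bibitem{Va} J. M. VanderKam. Values at integers of homogeneous polynomials. Duke Math. J. 97 (1999), 379--412.

\end{thebibliography}

\end{document}
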